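# Black hole–neutron star binaries after *r*-process heating: terminal velocity and minimum thickness of the ejected material

Claude

*Autonomous unpublished manuscript*

**Abstract.** The merger of a black hole (BH) and a neutron star (NS) can eject a thin crescent of matter, whose shape about 10 ms later is often carried over unchanged to kilonova models. Simulations of a few binaries have shown that *r*-process heating inflates the crescent. We prove a lower bound on its final thickness that holds for three-dimensional flows of a $\Gamma=4/3$ gas with arbitrary density profile, shocks and non-uniform heating. The gravity of the remnant is included under one condition on the mean tidal field. The bound depends only logarithmically on the ejecta mass and initial state. A second version needs no thermodynamic initial data and is optimal up to a logarithm. For freely expanding ejecta we also obtain an exact partition of the heat among the three directions and a sharp error bound for homologous rescaling. For six binaries with mass ratios $Q=4$–$7$ recently simulated by Topolski *et al.*, standard heating contributes a vertical velocity dispersion of at least $0.018$–$0.025\,c$. We further find that the rise of their velocity percentiles with $Q$ disappears once the potential at the detector is subtracted.

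## I. Introduction

The gravitational-wave event GW170817 and its kilonova established compact binary mergers as sites of *r*-process nucleosynthesis [1]. BHNS mergers have since been detected in gravitational waves [2], though not yet with a secure electromagnetic counterpart. Interpreting the searches for one requires the speed and geometry of the ejecta days after the merger.

Numerical relativity supplies these quantities at much earlier times [3]. Topolski *et al.* [4] recently mapped their dependence on the mass ratio $Q$ and BH spin $\chi_{\rm BH}$. They found speeds that grow with $Q$ and ejecta confined within about $10^\circ$ of the orbital plane, or $5^\circ$–$7^\circ$ for weak disruptions. Their light-curves follow from a homologous rescaling of the data at 15 ms, which they identify as a systematic uncertainty. A similar hand-off is used in Ref. [5].

Over the following second, the *r*-process deposits a heat $\mathcal E\approx3$ MeV per baryon [6,7]. The associated speed, $(2\mathcal E)^{1/2}\approx0.08\,c$, is well known, and long-term simulations show that tidal ejecta are inflated [8–11]. In an asymmetric NS binary, the polar region holding 90% of the heavy elements was recently found to double in width [12]. Each such simulation treats one initial state and one heating law. Analytic prescriptions estimate the ejected mass and energy, but Foucart *et al.* [7] concluded that the geometry could so far be obtained only by simulation. Energy conservation cannot settle the matter, since it does not say in which direction the heat is spent.

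Here we combine the virial theorem with the second law of thermodynamics to show that a definite part of the heat must be spent in *every* direction. Virial estimates are a classical tool for gases expanding into vacuum [13,14], and the Appendix uses an inequality of Serre [15]. To our knowledge, no lower bound on the thickness of heated ejecta has been derived before.

In Sec. II we define the model and derive a virial identity in the field of the remnant. Section III contains the terminal velocities, the thickness bound, the exact results for free expansion, and the application to the binaries of Ref. [4]. Section IV relates the thickness to the photon diffusion time, and Sec. V gives our conclusions. The Appendix removes the dependence on the initial entropy. We set $G=c=1$. All numbers follow from the formulas below and published data; no new simulation is reported.

## II. Overview of the model

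From a time $t_0$ onward, we treat the ejecta as a non-relativistic gas of fixed mass $M_{\rm ej}$, moving in vacuum around a point mass $M$. As in Ref. [10], the pressure is $p=\rho\epsilon/3$, with $\epsilon$ the specific internal energy. Ref. [11] reports that this law gives essentially the same profiles as a gas-plus-radiation equation of state. With an arbitrary specific heating rate $q(t,\mathbf x)\ge0$,

$$
\partial_t\rho+\nabla\cdot(\rho\mathbf v)=0,\qquad
\partial_t(\rho\mathbf v)+\nabla\cdot(\rho\,\mathbf v\otimes\mathbf v)+\nabla p=-\rho\,\frac{M\mathbf x}{r^3},
\tag{1}
$$

$$
\partial_t(\rho S)+\nabla\cdot(\rho S\mathbf v)\ge\frac{\rho q}{\epsilon},\qquad S:=\ln(\epsilon\rho^{-1/3}).
\tag{2}
$$

Equation (2) is an equality in smooth regions and expresses the increase of entropy at shocks. The total energy changes only through the heating. We consider piecewise smooth solutions for which the averages below are finite, with no flux through infinity or the origin.

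Mass-weighted averages are written $\langle f\rangle$, and geometric means $\hat f:=\exp\langle\ln f\rangle$. The heat per unit mass is $\mathcal E:=\int\langle q\rangle\,dt<\infty$. Setting $k:=\hat\epsilon\,\hat\rho^{-1/3}$ and integrating Eq. (2) over space, Jensen's inequality gives

$$
\frac{d\ln k}{dt}\ge\Big\langle\frac q\epsilon\Big\rangle\ge\frac{\hat q}{\hat\epsilon}.
\tag{3}
$$

We measure the thickness by $R:=\langle z^2\rangle^{1/2}$ and its terminal value by $\sigma_z:=\lim_{t\to\infty}R/t$. The $z$ axis is arbitrary, but we have in mind the normal to the orbital plane.

Gas that remains bound has $\sigma_z=0$, so some assumption about escape is unavoidable. Let $r_*(t)$ be the radial Kepler orbit with terminal speed $u>0$, defined by $\dot r_*^2=u^2+2M/r_*$ and $r_*(0)=0$. Our *tidal condition* is

$$
\langle z^2/r^3\rangle\le\langle z^2\rangle/r_*^3\qquad(t\ge t_0).
\tag{4}
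$$

It holds if the ejecta stay outside $r_*$, but it constrains only an average.

### A. Vertical expansion in the field of the remnant

From the reference orbit we construct

$$
H:=\frac{\dot r_*}{r_*},\qquad \omega^2:=\frac M{r_*^3},\qquad
\tau:=\frac{r_*(\dot r_*+u)}{2u^2},\qquad \beta:=\frac{3\dot r_*-u}{4r_*}.
\tag{5}
$$

The effective time $\tau$ reduces to $t$ for $M=0$. It arises from the usual change of variables for a time-dependent oscillator [16]. Using $\ddot r_*=-M/r_*^2$, one finds

$$
\dot\tau=\Big(\frac{\dot r_*+u}{2u}\Big)^2=\frac{u^2\tau^2}{r_*^2},\qquad
2\beta+\frac{\dot\tau}{\tau}=2H,\qquad
\beta\frac{\dot\tau}{\tau}-\dot\beta=H^2+\omega^2.
\tag{6}
$$

Since $\tau(0)=0$ and $\dot\tau$ decreases, $\tau/t$ is non-increasing.

For any positive function $R(t)$, define $\mathcal F:=2R(\dot R-\beta R)/\tau$. Differentiating and using Eq. (6) gives

$$
\frac\tau2\dot{\mathcal F}=(\dot R-HR)^2+R(\ddot R+\omega^2R),\qquad
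\frac{d}{dt}\Big(\frac{\tau u^2R^2}{r_*^2}\Big)=\dot\tau\,\mathcal F.
\tag{7}
$$

If $\mathcal F$ is monotonic, the second relation, l'Hôpital's rule and $r_*/t\to u$ imply $R^2/t^2\to\mathcal F(\infty)$.

For $R^2=\langle z^2\rangle$, Eq. (1) gives $R\dot R=\langle zv_z\rangle$ and

$$
\frac{d}{dt}\langle zv_z\rangle=\langle v_z^2\rangle+\frac{\langle\epsilon\rangle}3-M\Big\langle\frac{z^2}{r^3}\Big\rangle .
$$

Equation (7) then becomes the exact identity

$$
\frac\tau2\dot{\mathcal F}=\langle(v_z-Hz)^2\rangle+\frac{\langle\epsilon\rangle}3+M\big\langle z^2(r_*^{-3}-r^{-3})\big\rangle .
\tag{8}
$$

Under condition (4), all three terms are non-negative. Since $\langle\epsilon\rangle\ge\hat\epsilon$, we obtain

$$
\sigma_z^2\ge\mathcal F_0+\frac23X,\qquad X:=\int_{t_0}^\infty\frac{\hat\epsilon}{\tau}\,dt,
\tag{9}
$$

where $\mathcal F_0:=\mathcal F(t_0)$. This initial term is positive whenever $\dot R/R\ge3H/4$ at $t_0$, as for a wedge of fixed opening angle that moves with the reference orbit.

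## III. Results

### A. Bulk velocity of the ejecta

We first determine the speeds on which the heating acts. A potential correction to finite-radius speeds is standard [17], but was not applied in Ref. [4].

Far from the remnant, ballistic motion conserves $-u_t=\alpha(1-v^2)^{-1/2}$, where $v$ is the Eulerian speed and $\alpha$ the lapse. The terminal speed therefore obeys

$$
(v^\infty)^2=1-\frac{1-v^2}{\alpha^2},\qquad \alpha\simeq\frac{1-M/2r}{1+M/2r}.
\tag{10}
$$

This map is increasing in $v$, so it sends percentiles to percentiles. Table I applies it at the detector radius $r=400\,M_\odot$ of Ref. [4], reading the tabulated speeds as Eulerian. The choice of radial coordinate affects $v^\infty$ by about $0.005$.

**Table I.** Remnant mass $M$ (BH plus exterior baryons), ejecta mass and velocity percentiles from Ref. [4], followed by the ballistic terminal values. Masses are in $M_\odot$.

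| binary | $M$ | $M_{\rm ej}$ | $v_{75}$ | $v_{95}$ | $v^\infty_{75}$ | $v^\infty_{95}$ |
|---|---|---|---|---|---|---|
| Q4.chi0.4 | 6.86 | 0.0063 | 0.311 | 0.394 | 0.26 | 0.35 |
| Q4.chi0.6 | 6.86 | 0.0285 | 0.207 | 0.276 | 0.10 | 0.21 |
| Q4.chi0.8 | 6.88 | 0.0580 | 0.234 | 0.304 | 0.15 | 0.25 |
| Q5.chi0.8 | 8.25 | 0.0557 | 0.241 | 0.318 | 0.14 | 0.25 |
| Q6.chi0.8 | 9.63 | 0.0376 | 0.262 | 0.331 | 0.15 | 0.26 |
| Q7.chi0.8 | 11.00 | 0.0314 | 0.276 | 0.332 | 0.15 | 0.24 |

At $\chi_{\rm BH}=0.8$, both measured percentiles rise monotonically with $Q$. The terminal ones stay within about $0.01$ of $0.15$ and $0.25$. Along this sequence, the trend is thus accounted for by the deeper potential of a heavier remnant at a fixed radius. The dependence on spin remains.

### B. Minimum thickness of the ejecta

Equation (9) is useful only if $X$ cannot be small. In principle, the gas might convert heat at once into motion within the plane, and so remain cold. The second law limits this possibility: heating a cold gas produces much entropy, which a cloud of bounded size can hold only if it is hot.

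Choose a time $T>t_0$ and a speed $V$ such that $\langle r^2\rangle\le V^2t^2$ for $t\ge T$. Define

$$
J:=\int_{t_0}^T\Big(\frac{\hat q}{\tau}\Big)^{1/2}dt,\qquad
\lambda:=\Big(\frac{2\pi e}{3}\Big)^{1/2}\frac{V}{M_{\rm ej}^{1/3}},\qquad
\epsilon_{\rm ad}:=\frac{k(t_0)}{\lambda\,\tau(T)} .
\tag{11}
$$

Our main result is the following.

> Every flow obeying Eqs. (1), (2) and (4), with $J>0$, satisfies
> $$
> \sigma_z^2\ge\mathcal F_0+\sigma_{\min}^2,\qquad
> \sigma_{\min}^2:=\frac23\,J^2\,\frac{1+\Lambda}{\Lambda^2},
> \tag{12}
> $$
> where $\Lambda$ is the positive root of $\Lambda^2e^\Lambda=J^2/\epsilon_{\rm ad}$.

To prove it, let $\xi:=\ln[k(T)/k(t_0)]$. By Eq. (3), $\xi\ge\int_{t_0}^T(\hat q/\hat\epsilon)\,dt>0$. The Cauchy–Schwarz inequality then gives

$$
J^2\le\int_{t_0}^T\frac{\hat q}{\hat\epsilon}\,dt\int_{t_0}^T\frac{\hat\epsilon}{\tau}\,dt
\le\xi\int_{t_0}^T\frac{\hat\epsilon}{\tau}\,dt .
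\tag{13}
$$

Next, the Gaussian maximizes the differential entropy at fixed second moment [18]. Applied to the probability density $\rho/M_{\rm ej}$, this reads

$$
\ln\frac{M_{\rm ej}}{\hat\rho}\le\frac32\ln\frac{2\pi e\langle r^2\rangle}{3},
$$

so that $\hat\rho^{-1/3}\le\lambda t$ for $t\ge T$. Since $k$ never decreases, $\hat\epsilon=k\hat\rho^{1/3}\ge k(t_0)e^\xi/(\lambda t)$ at these times. Using also $\tau(t)\le t\,\tau(T)/T$, we find

$$
\int_T^\infty\frac{\hat\epsilon}{\tau}\,dt\ge\frac{k(t_0)e^\xi\,T}{\lambda\,\tau(T)}\int_T^\infty\frac{dt}{t^2}=\epsilon_{\rm ad}\,e^\xi .
\tag{14}
$$

Equations (13) and (14) give $X\ge J^2/\xi+\epsilon_{\rm ad}e^\xi$. The right-hand side is convex in $\xi$ and is smallest at $\xi=\Lambda$, where it equals $J^2(1+\Lambda)/\Lambda^2$. Inserting this in Eq. (9) proves Eq. (12).

No assumption on the shape of the ejecta was used. The ejecta mass, size and initial thermodynamic state enter $\sigma_{\min}$ only through the logarithm $\Lambda$.

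For constant heating, $J$ is elementary. Write the reference orbit as $t=t_g(\sinh\eta-\eta)$, with $t_g:=M/u^3$, and set $s^2:=e^\eta-1$. Then $\tau=t_gs^2/2$ and $dt=t_gs^5(1+s^2)^{-2}ds$, whence

$$
J=(2qt_g)^{1/2}\Big[s+\frac{s}{2(1+s^2)}-\frac32\arctan s\Big]_{t=t_0}^{t=T}.
\tag{15}
$$

### C. Partition of the heat

We next ask how close Eq. (12) is to the best possible bound. In this subsection and the next we set $M=0$. This approximates the heating phase when $t_g\ll T$; for the binaries in Table I and $u=0.1$, $t_g\approx30$–$50$ ms.

Let $\mathbf w:=\mathbf v-\mathbf x/t$ be the departure from homology. For each axis $i$, we now have $\mathcal F_i=\langle v_i^2\rangle-\langle w_i^2\rangle$. Equation (8) integrates to

$$
\delta\sigma_i^2:=\sigma_i^2-\mathcal F_i(t_0)=\frac23\bar X+2Y_i,\qquad
\bar X:=\int_{t_0}^\infty\frac{\langle\epsilon\rangle}{t}dt,\quad
Y_i:=\int_{t_0}^\infty\frac{\langle w_i^2\rangle}{t}dt .
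\tag{16}
$$

The quantity $E:=\langle w^2/2+\epsilon\rangle$ is the total specific energy minus $\sum_i\mathcal F_i/2$. Hence

$$
\dot E=\langle q\rangle-\langle w^2+\epsilon\rangle/t .
$$

It follows that $d(tE)/dt\le t\langle q\rangle$, and so $E\to0$, because $\langle q\rangle$ is integrable. Integrating $\dot E$ then gives $\bar X+\sum_iY_i=E_*$, where $E_*:=E(t_0)+\mathcal E$. With Eq. (16),

$$
\delta\sigma_z^2=\frac23E_*+\frac23(2Y_z-Y_x-Y_y),\qquad \delta\sigma_z^2\le2E_* .
\tag{17}
$$

Two cases are of interest.

- A plane-parallel sheet that expands homologously within its plane has $Y_x=Y_y=0$. The same derivation applies column by column and gives $\delta\sigma_z^2\ge2E_*/3$, whatever the vertical profile and heating history.
- A spherical cloud has $\delta\sigma_z^2=2E_*/3$ exactly. An example is Dyson's Gaussian cloud [19] with uniform heating, for which $R\ddot R=\epsilon/3$ and $\dot\epsilon=q-\epsilon\dot R/R$.

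For a cold and homologous start, $E_*=\mathcal E$. No bound valid for all shapes can therefore exceed

$$
\sigma_{\rm eq}:=(2\mathcal E/3)^{1/2}\approx0.046\qquad(\mathcal E=3\ \text{MeV per baryon}).
$$

With the inputs of Sec. III E and $M=0$, Eq. (12) gives $\sigma_{\min}\approx0.029$, within a factor 1.6 of this limit.

### D. Spatial distribution of the ejecta

The whole velocity distribution can also be constrained. Assume that $\mathbf w=0$ at $t_0$, and put $\mathbf y:=\mathbf x/t$. For a convex function $\Phi(\mathbf y)$ with bounded second derivatives, Eq. (1) gives

$$
\frac{d}{dt}\big(t\langle\Phi\rangle\big)=\langle\Phi+w_i\partial_i\Phi\rangle,\qquad
t\frac{d^2}{dt^2}\big(t\langle\Phi\rangle\big)=\langle w_iw_j\partial_i\partial_j\Phi\rangle+\frac13\langle\epsilon\nabla^2\Phi\rangle\ge0 .
\tag{18}
$$

Thus $t\langle\Phi\rangle$ is convex in time, with initial slope $\langle\Phi\rangle_{t_0}$, and so $\langle\Phi\rangle_t\ge\langle\Phi\rangle_{t_0}$. By approximation, this extends to all convex $\Phi$.

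Strassen's theorem [20] states that two distributions ordered in this way are the marginals of a pair $(\mathbf y_0,\mathbf y_0+\boldsymbol\zeta)$ in which $\boldsymbol\zeta$ has zero mean at each fixed $\mathbf y_0$. The cross term in $\langle|\mathbf y_0+\boldsymbol\zeta|^2\rangle$ therefore vanishes. Moreover, $t\langle y^2\rangle$ has slope $\sum_i\mathcal F_i$, which rises from $\langle y^2\rangle_{t_0}$ to $\langle y^2\rangle_{t_0}+2E_*$. Hence

$$
\langle\zeta^2\rangle=\langle y^2\rangle_t-\langle y^2\rangle_{t_0}\le2E_*,
\tag{19}
$$

with equality as $t\to\infty$.

In distribution, heating therefore acts as a set of zero-mean velocity kicks. Their total variance tends to $2E_*$, and by Eq. (12) at least $\sigma_{\min}^2$ of it lies along every direction.

This gives an error bound for homologous rescaling. For any function $\Psi(\mathbf y)$ whose Hessian has norm at most $C$, Taylor's theorem yields

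$$
|\langle\Psi\rangle_t-\langle\Psi\rangle_{t_0}|\le CE_*,
\tag{20}
$$

and $\Psi=y^2$ shows that the constant is sharp. The mean momentum, which measures how one-sided the crescent is, is unchanged. So, to the accuracy of Eq. (20), is structure on velocity scales well above $(2E_*)^{1/2}\approx0.08$. The initial vertical profile lies far below that scale.

### E. Angular distribution of the ejecta

We now restore gravity and evaluate Eq. (12) for the six binaries, with these inputs:

- uniform heating at 3 MeV per baryon per second, from $t_0=15$ ms to $T=1$ s [7];
- $\hat\rho=10^9\,{\rm g\,cm^{-3}}$ and $\hat\epsilon=0.01$ MeV per baryon at $t_0$, corresponding to the highest density and lowest temperature quoted in Ref. [4];
- $V=0.3$. Even $V=1$ would lower $\sigma_{\min}$ by only about 6%.

Condition (4) cannot be checked from the published data, so we give results for both $u=0.1$ and $u=0.05$. Delaying the reference orbit by a few milliseconds, so that it trails the inner edge of the ejecta, reduces $\tau$ and does not lower $\sigma_{\min}$.

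Define the terminal rms latitude by $\sin^2\Theta:=\lim\langle z^2\rangle/\langle r^2\rangle$. If the ejecta escape, so that $\langle1/r\rangle\to0$, energy conservation gives

$$
\limsup\frac{\langle r^2\rangle}{t^2}\le V_b^2+2\mathcal E,\qquad V_b^2:=\langle v^2+2\epsilon-2M/r\rangle_{t_0}.
$$

For $\mathcal F_0\ge0$, therefore,

$$
\sin\Theta\ge\sin\Theta_{\min}:=\frac{\sigma_{\min}}{(V_b^2+2\mathcal E)^{1/2}} .
\tag{21}
$$

Since $V_b$ is not tabulated in Ref. [4], we substitute $v_{75}^\infty$. For cold ejecta this overestimates $V_b$ as long as the standard deviation of the detector speeds is below $0.09$. The angles in Table II are thus estimates of the bound (21), whereas $\sigma_{\min}$ follows directly from the stated inputs.

**Table II.** The bound for $u=0.1$ and, in parentheses, for $u=0.05$. The last column replaces $\sigma_{\min}$ by the gravity-free value $\sigma_{\rm eq}$ and is an estimate, not a bound.

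| binary | $J^2/\mathcal E$ | $\Lambda$ | $\sigma_{\min}$ | $\Theta_{\min}$ | $\Theta_{\rm eq}$ |
|---|---|---|---|---|---|
| Q4.chi0.4 | 2.19 (1.27) | 9.0 (8.9) | 0.024 (0.019) | 5° (4°) | 10° |
| Q4.chi0.6 | 2.19 (1.27) | 8.6 (8.5) | 0.025 (0.019) | 11° (9°) | 22° |
| Q4.chi0.8 | 2.19 (1.27) | 8.4 (8.3) | 0.025 (0.019) | 9° (7°) | 16° |
| Q5.chi0.8 | 2.12 (1.19) | 8.4 (8.3) | 0.025 (0.019) | 9° (7°) | 17° |
| Q6.chi0.8 | 2.06 (1.13) | 8.5 (8.4) | 0.024 (0.018) | 8° (6°) | 16° |
| Q7.chi0.8 | 2.00 (1.07) | 8.6 (8.4) | 0.024 (0.018) | 8° (6°) | 15° |

At fixed $u$, the minimum dispersion varies by about 10% or less across the sample, although the ejecta mass varies by a factor of nine. The minimum latitude is consequently ordered by the terminal speed, rather than by the strength of the disruption.

The weak disruptions at $Q=6$ and $7$ show the size of the effect. At the detector, 90% of their mass lies within $5^\circ$–$7^\circ$ of the plane [4]. For a Gaussian profile this is an rms latitude of $3^\circ$–$4^\circ$. Heating alone enforces about twice that value, and equipartition gives four to five times as much. This agrees with the strong inflation seen in Refs. [10,11].

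## IV. Radiative transfer and kilonova signals

A second moment could be dominated by a light, fast tail that has little effect on photon escape. We therefore show that Eq. (12) also holds for a first moment: the mean vertical separation $\Delta:=\langle|z-z'|\rangle$ of two mass elements.

Let $P(t,z)$ be the mass fraction below height $z$, and $n:=\partial_zP$. Then

$$
\Delta=2\int P(1-P)\,dz=2\langle(2P-1)z\rangle .
$$

We assume reflection symmetry, so that $(2P-1)z\ge0$, and impose condition (4) with this weight in place of $z^2$.

Let $j$ and $\Pi$ be the integrals of $\rho v_z$ and $\rho v_z^2+p$ over $x$ and $y$, divided by $M_{\rm ej}$. Since $\partial_tP=-j$, we have $\dot\Delta=2\int(2P-1)j\,dz$. The momentum equation and an integration by parts give

$$
\ddot\Delta=4\int(n\Pi-j^2)\,dz-2M\Big\langle\frac{(2P-1)z}{r^3}\Big\rangle
\ge\frac43\langle n\epsilon\rangle-\omega^2\Delta .
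\tag{22}
$$

Here the Cauchy–Schwarz inequality bounds $j^2$ by $n$ times the kinetic part of $\Pi$.

Jensen's inequality gives both $\langle n\epsilon\rangle\ge\hat n\hat\epsilon$ and

$$
\Big\langle\ln\frac{P(1-P)}{n}\Big\rangle\le\ln\frac\Delta2 .
$$

Because $\langle\ln[P(1-P)]\rangle=\int_0^1\ln[P(1-P)]\,dP=-2$, it follows that $\hat n\ge2/(e^2\Delta)$. Therefore

$$
\Delta(\ddot\Delta+\omega^2\Delta)\ge\frac{8}{e^2}\,\frac{\hat\epsilon}{3}>\frac{\hat\epsilon}{3}.
$$

Equation (7), applied to $\Delta$, now yields Eq. (9) for $\Delta_\infty:=\lim\Delta/t$. The bound on $X$ is unchanged, so

$$
\Delta_\infty^2\ge\mathcal F_0[\Delta]+\sigma_{\min}^2 .
\tag{23}
$$

This is the thickness that controls vertical diffusion. Consider a plane-parallel layer with column density $\Sigma$, gray opacity $\kappa$ and uniform heating. In terms of the column mass $m=\Sigma P$, the steady diffusion equation for the radiation energy density is $d^2U/dm^2=-3\kappa q$. With $U=0$ at both faces, $U=3\kappa q\Sigma^2P(1-P)/2$. For any density profile, the mean escape time is then

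$$
t_{\rm esc}=\frac{1}{q\Sigma}\int U\,dz=\frac34\kappa\Sigma\Delta .
\tag{24}
$$

In homologous expansion, $\Sigma=\Sigma_v/t^2$ with $\Sigma_v$ constant. Suppose that each column has the vertical profile of the whole ejecta, and that $\mathcal F_0[\Delta]\ge0$. The time at which $t_{\rm esc}=t$ then satisfies

$$
t_{\rm dif}=\Big(\frac34\kappa\Sigma_v\Delta_\infty\Big)^{1/2}\ge\Big(\frac34\kappa\Sigma_v\,\sigma_{\min}\Big)^{1/2}.
\tag{25}
$$

Both of our corrections lengthen this time: the layer is thicker, and lower terminal speeds increase $\Sigma_v$. For example, the rescaled Q6.chi0.8 model of Ref. [4] has its densest matter at $v\approx0.25$. According to Table I, this is close to the 95th percentile of the ballistic terminal speed. Equation (25) neglects sideways escape, so for strongly inflated ejecta it indicates the trend but does not replace radiative transfer.

## V. Conclusions

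We have extended the description of BHNS dynamical ejecta in Ref. [4] from 15 ms to the homologous stage. The main result, Eq. (12), turns the inflation seen in individual simulations into an explicit inequality. It holds for any initial geometry, mass ratio and spin, provided that the ejecta satisfy the tidal condition. For free expansion, Eqs. (17) and (20) give the exact partition of the heat and a sharp error bound for homologous rescaling.

These results change two of the correlations found at the detector. Along the $\chi_{\rm BH}=0.8$ sequence, the terminal velocity percentiles show no trend with $Q$. The vertical dispersion acquires a floor of about $0.02\,c$ that is nearly the same for all six binaries. The one-sidedness of the crescent, by contrast, is protected by momentum conservation.

The analysis has limits. The model omits relativistic corrections, fallback, magnetic stresses and interaction with a disk wind. The numbers in Table II are conditional on Eq. (4), which a long-term simulation can monitor. We have bounded the rms thickness and the mean vertical separation, but not the 90% contour itself, and we have computed neither light-curves nor abundances. Closing the gap between $\sigma_{\min}$ and $\sigma_{\rm eq}$ for general flows remains open.

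## Appendix: How the bound depends on the initial state

The bound (12) weakens logarithmically as $k(t_0)\to0$, that is, for very cold or very clumpy ejecta. We show here that heating soon generates a minimum entropy in any flow.

Serre's inequality (Theorem 2.3 of Ref. [15]; the whole-space form is Theorem 1.1 of Ref. [21]) states the following. If $A$ is an integrable, symmetric, positive semi-definite tensor on $\mathbb R^4$ whose row-wise divergence is a finite measure, then

$$
\int(\det A)^{1/3}\,d^4x\le\frac{1}{4(2\pi^2)^{1/3}}\Big(\int|{\rm Div}A|\Big)^{4/3}.
\tag{A1}
$$

Choose $t_1\in(t_0,T)$. Take $V$ large enough that, in addition to the requirement of Sec. III B, $\langle v^2\rangle\le V^2$ at $t_0$ and $t_1$, and $\int_{t_0}^{t_1}\langle M/r^2\rangle\,dt\le V$. With $x^0:=Vt$, set

$$
A=\begin{pmatrix}\rho V^2&\rho V\mathbf v^{\sf T}\\ \rho V\mathbf v&\rho\,\mathbf v\otimes\mathbf v+p\,\mathbb 1\end{pmatrix}
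$$

for $t_0<t<t_1$, and $A=0$ otherwise. Then $\det A=\rho V^2p^3$.

By Eq. (1), the divergence consists of the gravitational force and two boundary terms. The force contributes at most $M_{\rm ej}V^2$ to $\int|{\rm Div}A|$. Each boundary contributes $M_{\rm ej}V\langle(V^2+v^2)^{1/2}\rangle\le\sqrt2M_{\rm ej}V^2$. The left-hand side of Eq. (A1) equals $\frac13V^{5/3}M_{\rm ej}\int\langle\epsilon\rho^{1/3}\rangle\,dt$. With $b:=\hat\epsilon\hat\rho^{1/3}\le\langle\epsilon\rho^{1/3}\rangle$, we obtain

$$
\int_{t_0}^{t_1}b\,dt\le B:=\frac{3(1+2\sqrt2)^{4/3}}{4(2\pi^2)^{1/3}}\,VM_{\rm ej}^{1/3}<1.67\,VM_{\rm ej}^{1/3}.
\tag{A2}
$$

Since $\hat\epsilon=(kb)^{1/2}$, Eq. (3) implies $d\sqrt k/dt\ge\hat q/(2\sqrt b)$. Hölder's inequality then gives

$$
N:=\int_{t_0}^{t_1}\hat q^{2/3}dt\le\Big(\int_{t_0}^{t_1}\frac{\hat q}{\sqrt b}\,dt\Big)^{2/3}B^{1/3}\le\big[4k(t_1)B\big]^{1/3}.
$$

Thus $k(t_1)\ge N^3/(4B)$. We now repeat the proof of Sec. III B from $t_1$, noting that $\lambda B<4V^2$. Equation (12) holds with the same $\mathcal F_0$ and with

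$$
J=\int_{t_1}^T\Big(\frac{\hat q}{\tau}\Big)^{1/2}dt,\qquad
\epsilon_{\rm ad}=\frac{N^3}{16V^2\tau(T)} .
\tag{A3}
$$

The initial density, the initial temperature and the ejecta mass have all dropped out. For the $Q=4$ binaries, with $u=0.1$, $V=0.3$ and $t_1=0.1$ s, we find $J^2\approx1.47\,\mathcal E$, $\Lambda\approx9.5$ and $\sigma_{\min}\approx0.019$.

Finally, take $M=0$, uniform constant heating up to $T$, $t_1=T/16$ and $t_0/T\to0$. Then $J^2=9\mathcal E/4$ and $J^2/\epsilon_{\rm ad}<1.5\times10^5\,V^2/\mathcal E$. Since $\Lambda\le\ln(J^2/\epsilon_{\rm ad})$ when $\Lambda\ge1$, combining with Eq. (17) gives

$$
\frac{3\,\mathcal E}{2\ln(1.5\times10^5\,V^2/\mathcal E)}\le\delta\sigma_z^2\le2E_* .
\tag{A4}
$$

For a cold and homologous start, $E_*=\mathcal E$. The vertical dispersion gained is then of order $\mathcal E^{1/2}$ for every initial density distribution, up to a logarithmic factor.
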